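\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Tr}{Tr}

\title{The maximal dimension of removable singularities for degenerate elliptic Pucci operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine how large a removable set can be for bounded solutions of the Pucci equation of order $p$ in $\R^n$. If the ellipticity ratio is $K\le p-1$, the maximal Hausdorff dimension is
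$$\max\Big\{p-1-K,\ n\,\frac{p-1-K}{p-1+K}\Big\},$$
and it is attained. This gives $n-1-K$ for the classical Pucci operators and $n-2n/p$ for the truncated Laplacians. The upper bound comes from a Wolff potential estimate, which holds although the operators have no divergence structure.
\end{abstract}

\paragraph{AMS Classification:} 35J60, 35J70, 35B60, 35D40, 31C45

\paragraph{Keywords:} degenerate elliptic equations, removable singularities, Wolff potentials, Hausdorff dimension, viscosity solutions

\section{Introduction}

We study the size of the sets across which one can continue the bounded viscosity solutions of a degenerate elliptic equation
\begin{equation}\label{eq}
F(u,Du,D^2u)=f(x),
\end{equation}
with $F$ and $f$ continuous. Let $e_1(X)\le\dots\le e_n(X)$ be the eigenvalues of a symmetric $n\times n$ matrix $X$. For $0<\lambda\le\Lambda$ and an integer $1\le p\le n$, Galise and Vitolo \cite{GV} introduced the Pucci operators of order $p$,
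$$
\cP^-_{\lambda,\Lambda|p}(X)=\sum_{i=1}^p\big(\lambda e_i^+(X)-\Lambda e_i^-(X)\big),\qquad
\cP^+_{\lambda,\Lambda|p}(X)=-\cP^-_{\lambda,\Lambda|p}(-X),
$$
together with the structure condition
\begin{equation}\label{SC}
F(t,\eta,Y)-F(s,\xi,X)\le \cP^+_{\lambda,\Lambda|p}(Y-X)+b|\eta-\xi|-c(t-s),
\end{equation}
where $b,c\ge0$. The model case is
\begin{equation}\label{model}
\cP^+_{\lambda,\Lambda|p}(D^2u)=0 .
\end{equation}
For $p=n$ this is the uniformly elliptic Pucci equation. For $\lambda=\Lambda$ it is the truncated Laplace equation, whose supersolutions are the negatives of the $p$-plurisubharmonic functions of Harvey and Lawson \cite{HL}.

A compact set $E$ is \emph{removable} for an equation if, for every open set $\Omega$, each bounded solution in $\Omega\setminus E$ extends to a solution in $\Omega$. Solutions are always continuous. Set
\begin{equation}\label{alpha}
\alpha^*=\frac\lambda\Lambda\,(p-1)-1 .
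\end{equation}
If $\alpha^*<0$, the solution $-|x|^{-\alpha^*}$ shows that not even a point is removable for (\ref{model}). \emph{We assume $\alpha^*\ge0$ throughout.}

By \cite[Theorem 1.2]{GV}, sets of zero Riesz $\alpha^*$-capacity are removable when $b=0$. That theorem extends results of Amendola, Galise and Vitolo \cite{AGV} and of Harvey and Lawson \cite{HL}; see also Caffarelli, Li and Nirenberg \cite{CLN}. For the Laplacian the condition is also necessary, so that removable sets have dimension at most $n-2$. For uniformly elliptic equations, Labutin \cite{Lab1} characterized removable sets by a capacity adapted to the operator. The question we answer is the converse of the one treated in \cite{GV}: in classical terms, how small must a removable set be?

The answer is governed by the numbers
\begin{equation}\label{kappa}
\kappa=\max\Big\{\frac\Lambda\lambda,\ \frac n{\alpha^*+2}\Big\},\qquad d^*=\kappa\,\alpha^* .
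\end{equation}
Note that $\kappa>1$ except for the Laplacian. For $\gamma>0$ we denote by $\cC_\gamma$ the Bessel capacity $C_{s,\gamma+1}$ with $s(\gamma+1)=n-d^*$. These are the Bessel capacities with critical dimension $d^*$.

\begin{theorem}\label{main}
$(i)$ If a compact set $E\subset\R^n$ is removable for $(\ref{model})$, then $\cC_\kappa(E)=0$. In particular $\dim_{\mathcal H}E\le d^*$.

\noindent $(ii)$ There is a nonempty compact set $E$ with $\dim_{\mathcal H}E=d^*$ which is removable for every equation $(\ref{eq})$ satisfying $(\ref{SC})$, whatever $b,c\ge0$ are.

\noindent $(iii)$ If $\alpha^*>0$ and $\Lambda/\lambda\le n-p+1$, this set can be chosen with $\cC_\gamma(E)>0$ for all $\gamma<\kappa$. Thus the capacity in $(i)$ is optimal as well.
\end{theorem}

\noindent For the classical Pucci operators $d^*=n-1-\Lambda/\lambda$. For the truncated Laplacians $d^*=n-2n/p$, and in this case we can say exactly when dimension decides removability.

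\begin{corollary}\label{cor}
Let $\lambda=\Lambda$, $2\le p\le n$ and $0\le d\le n$. Equation $(\ref{model})$ has a nonempty removable compact set of Hausdorff dimension $d$ if and only if $d\le n-2n/p$. It has a nonremovable one if and only if $d\ge p-2$.
\end{corollary}

\noindent Part $(i)$ of Theorem \ref{main} rests on two a priori estimates. The first replaces the local finiteness of the Riesz measure of a subharmonic function. We write
$$
N(u)=\inf_{B_1}|u|,\qquad k=\min\Big\{\frac n{\alpha^*+2},\ n-p+1\Big\}.
$$
Constants denoted by $C$ are positive and depend only on $n,p,\lambda,\Lambda$.

\begin{theorem}\label{thint}
Let $u\le0$ be a $C^2$ function with $\cP^-_{\lambda,\Lambda|p}(D^2u)\ge0$ in a neighbourhood of $\overline B_3$. Then
$$
\int_{B_1}|Du|^{\kappa-k}\,\cP^-_{\lambda,\Lambda|p}(D^2u)^k\,dx\le C\,N(u)^\kappa .
$$
\end{theorem}

\noindent For $\lambda=\Lambda$ the gradient factor is absent, and the mere sign of $e_1(D^2u)+\dots+e_p(D^2u)$ yields a bound for it in $L^{n/p}$. The second estimate involves the Wolff potentials
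$$
W^\mu_\gamma(x)=\int_0^1\Big(\frac{\mu(B_t(x))}{t^{d^*}}\Big)^{1/\gamma}\frac{dt}t .
$$

\begin{theorem}\label{thwolff}
Let $u\le0$, $u\not\equiv-\infty$, be upper semicontinuous and satisfy $\cP^-_{\lambda,\Lambda|p}(D^2u)\ge0$ in $B_4$ in the viscosity sense. There is a nonnegative measure $\mu$ with $\mu(\R^n)\le CN(u)^\kappa$ such that
$$
|u(x)|\le C\big(N(u)+W^\mu_\kappa(x)\big)\qquad\text{for all }x\in B_{1/2}.
$$
\end{theorem}

\noindent Estimates by Wolff potentials are due to Kilpel\"ainen and Mal\'y \cite{KM} for quasilinear equations, and to Labutin \cite{Lab2} for Hessian equations, where $\mu$ is the Hessian measure of Trudinger and Wang \cite{TW}. In two special cases those theories can be used to bound the dimension of $\{u=-\infty\}$. If $p=n$, then $u$ is a subsolution of the $(1+\Lambda/\lambda)$-Laplace equation. If $n/(\alpha^*+2)$ is an integer not smaller than $\Lambda/\lambda$, then $u$ is $k$-convex. To our knowledge the sharp bound was not known in general, for instance for $e_1+e_2+e_3$ in $\R^4$, where $d^*=k=4/3$.

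For such exponents we need a substitute for the $k$-Hessian operator. We obtain it from the Morse inequalities, a method used for Hessian integrals by Guerra \cite{Gu} and by Chen, Trudinger and Wang \cite{CTW} in their proof of Pucci's conjecture. Up to a constant, the expression $G(X,t)$ in (\ref{G}) is the one in \cite{CTW}. There $t$ is the $\lfloor k\rfloor$-th largest eigenvalue of $X$, and the integral of $G$ is bounded from below. We take the next eigenvalue, which reverses the inequality, and we prove that the resulting function dominates the $k$-th power of the Pucci operator. As this function has no divergence structure, we construct $\mu$ indirectly, from a packing inequality.

We do not determine the smallest dimension of a nonremovable set when $\lambda<\Lambda$, nor whether the capacity in Theorem \ref{main} $(i)$ is optimal when $\Lambda/\lambda>n-p+1$.

Section \ref{Pucci} contains the matrix inequalities. Section \ref{Viscosity} collects facts on viscosity solutions and proves a Harnack inequality. Theorems \ref{thint} and \ref{thwolff} are proved in Sections \ref{Integral} and \ref{Pointwise}, and the results on removable sets in Section \ref{Removable}.

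\section{Degenerate Pucci operators}\label{Pucci}

After division by $\lambda$ we may assume $\lambda=1$. From now on
$$
K=\Lambda,\quad \alpha=\alpha^*,\quad \cP=\cP^-_{1,K|p},\quad \Gamma=\{X:\cP(X)\ge0\},
$$
$$
q=\frac n{\alpha+2}=\frac{nK}{p-1+K}.
$$
The operator $\cP$ is monotone, superadditive and positively homogeneous \cite[Lemma 2.2]{GV}, and $\cP(X)\le\frac pn\Tr X$. Hence $\Gamma$ is a closed convex cone which contains the nonnegative matrices and lies in $\{\Tr X\ge0\}$. There are two cases:
\begin{itemize}
\item[(A)] $K\le n-p+1$. Then $K\le q\le n-p+1$, so $k=\kappa=q$.
\item[(B)] $K>n-p+1$. Then $n-p+1<q<K$, so $k=n-p+1$ and $\kappa=K$.
\end{itemize}
In both of them
\begin{equation}\label{codim}
d^*=n-k-\kappa .
\end{equation}

Let $\sigma_j$ be the $j$-th elementary symmetric function of a finite list of numbers, or of the eigenvalues of a matrix. For $r\in\R$ and a list $x$ set
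$$
S_r(x)=\sum_{j\ge0}\sinc(r-j)\,\sigma_j(x),\qquad \sinc t=\frac{\sin\pi t}{\pi t},\quad \sinc0=1 .
$$
For nonnegative integers $r$ we have $S_r=\sigma_r$. If two lists are joined, then
\begin{equation}\label{join}
S_r(x,y)=\sum_{j\ge0}\sigma_j(y)\,S_{r-j}(x).
\end{equation}
In particular $S_r$ is affine in each entry, and the corresponding slope is $S_{r-1}$ of the remaining entries. On a list of $m$ ones $S_r$ takes the value
$$
\binom mr:=\frac{m!}{r!\,(m-r)!},
$$
where the factorials are defined by Euler's Gamma function and $1/r!$ is entire. For $m=0$ this is the reflection formula, and the general case follows from (\ref{join}) and Pascal's rule. We write $\bar x$ for the sum of the entries of $x$.

\begin{lemma}\label{scalar}
Let $r>0$ and let $\ell$ be the integer with $\ell<r\le\ell+1$. Let $z$ be a list in $[0,1]$ with at least $\ell+1$ entries equal to $1$, and let $y$ be a list of nonnegative numbers. Assume that $\bar y\le\bar z$ and, if $r>1$, that $r\bar y\le\bar z-r+1$. Then $S_r(z,-y)\ge0$, and for $r>1$
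$$
S_r(z,-y)\ge\frac{\bar z-r+1}r-\bar y .
$$
\end{lemma}

\begin{proof}
Let $\xi_i\in\{0,1\}$ be independent random variables with means $z_i$, and let $Z=\sum\xi_i$. Then $Z\ge\ell+1\ge r$. Since $S_s$ is affine in each entry, $S_s(z)=\mathbb E\binom Zs$. For $s\le r$ the number $\binom Zs$ has the sign of $1/s!$, which does not depend on $Z$. We shall use the identities
$$
s\binom ms=(m-s+1)\binom m{s-1}=m\binom{m-1}{s-1}.
$$
Moreover $\binom{m+1}s=\frac{m+1}{m+1-s}\binom ms$. So, on the integers $m\ge\max\{s,0\}$, the quantity $|\binom ms|$ is nondecreasing if $s\ge0$ and nonincreasing if $s\le0$.

If $1\le s\le r$, Chebyshev's inequality for two nondecreasing functions of $Z$ gives
\begin{equation}\label{up}
sS_s(z)=\mathbb E\Big[(Z-s+1)\binom Z{s-1}\Big]\ge(\bar z-s+1)\,S_{s-1}(z).
\end{equation}
If $s\le\min\{1,r\}$, then by independence
\begin{equation}\label{down}
|s|\,|S_s(z)|=\mathbb E\Big[Z\,\Big|\binom{Z-1}{s-1}\Big|\Big]
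=\sum_iz_i\,\mathbb E\Big|\binom{Z-\xi_i}{s-1}\Big|\ge\bar z\,|S_{s-1}(z)| .
\end{equation}

By (\ref{join}), $S_r(z,-y)=\sum_j(-1)^jT_j$ with $T_j=\sigma_j(y)S_{r-j}(z)$. Note that $(j+1)\sigma_{j+1}(y)\le\bar y\,\sigma_j(y)$. For $1<s\le r$ we have $(\bar z-s+1)/s\ge\bar y$, so (\ref{up}) gives
$$T_0\ge T_1\ge\dots\ge T_\ell\ge0 .$$
For $j\ge\ell$, (\ref{down}) gives $|T_{j+1}|\le\frac{|r-j|}{j+1}|T_j|$. With $\vartheta=r-\ell\in(0,1]$ it follows that
$$
T':=\sum_{i\ge1}|T_{\ell+i}|\le T_\ell\sum_{i\ge1}\frac{\vartheta(1-\vartheta)\cdots(i-1-\vartheta)}{i!}=T_\ell ,
$$
the last series being that of $1-(1-t)^\vartheta$ at $t=1$. For $i\ge1$ the sign of $1/(\vartheta-i)!$ shows that $(-1)^{i-1}T_{\ell+i}\ge0$. Therefore
$$
S_r(z,-y)=T_0-T_1+\dots+(-1)^\ell T_\ell+(-1)^{\ell+1}T'
$$
is an alternating sum with nonincreasing terms, and it is nonnegative. If $r>1$, then $\ell\ge1$ and the sum is at least
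$$
T_0-T_1\ge\Big(\frac{\bar z-r+1}r-\bar y\Big)S_{r-1}(z),
$$
by (\ref{up}). Finally $S_{r-1}(z)\ge1$, because $\binom ms\ge1$ for $0\le s\le m$, by the logarithmic convexity of the Gamma function.
\end{proof}

In case (A) let $\ell$ be the integer with $\ell<q\le\ell+1$, and define for $t>0$
\begin{equation}\label{G}
G(X,t)=\sum_{j=0}^n\sinc(q-j)\,t^{q-j}\sigma_j(X),\qquad \tau(X)=e_{n-\ell}(X).
\end{equation}
Since $q\le n-p+1$, we have $n-\ell\ge p$. Hence $\cP(X)>0$ implies $\tau(X)\ge e_p(X)\ge\cP(X)/p>0$.

\begin{proposition}\label{matrixA}
In case {\rm(A)}, $\cP(X)>0$ implies $\cP(X)^q\le C\,G(X,\tau(X))$.
\end{proposition}

\begin{proof}
If $q=1$, then $K=1$, $p=n$ and $G=\Tr X=\cP(X)$. Let $q>1$. By homogeneity assume $\tau(X)=1$. Then $\cP(X)\le p$ and $G(X,1)=S_q(e_1,\dots,e_n)$, where $e_i=e_i(X)$.

Write the $\ell$ largest eigenvalues as $1+w_1,\dots,1+w_\ell$ with $w_i\ge0$. Replace each of them by $1$ and split the resulting list as $(z,-y)$, where $z$ consists of the nonnegative entries. Then $z$ lies in $[0,1]$ and contains at least $\ell+1$ ones. We claim that
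\begin{equation}\label{claim}
\bar y\le\bar z-\ell,\qquad \delta:=\frac{\bar z-q+1}q-\bar y\ge\min\Big\{\frac{\cP(X)}K,\frac1q\Big\}.
\end{equation}
If $\bar y=0$, this follows from $\bar z\ge\ell+1\ge q$. Otherwise $e_1<0<e_p\le1$, and $s=\sum_{i\le p}e_i^+$ satisfies
$$s\le(p-1)e_p,\qquad \cP(X)=s-K\bar y .$$
We have $\bar z\ge s+(n-\ell-p)e_p+\ell$, so $\bar z-\ell\ge s\ge\bar y$. Since $\ell+1-q\ge(\ell+1-q)e_p$, we also get
$$
\bar z-q+1\ge s+(n-p+1-q)\,e_p\ge\frac{n-q}{p-1}\,s=\frac qK\,s .
$$
This proves (\ref{claim}).

Let $z^{(h)}$ be the list $z$ with $h$ ones removed. Expanding in the $w_i$ gives
$$
S_q(e_1,\dots,e_n)=\sum_{h=0}^\ell\sigma_h(w)\,S_{q-h}(z^{(h)},-y).
$$
By (\ref{claim}), Lemma \ref{scalar} applies to each term, with $r=q-h$. All terms are nonnegative and the first is at least $\delta$. As $\cP(X)\le p$, we have $\cP(X)^q\le C\delta$.
\end{proof}

\begin{corollary}\label{matrixB}
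In case {\rm(B)}, let $X\in\Gamma$ and let $A$ be symmetric with $I\le A\le\frac KkI$. Then $\cP(X)^k\le C\sigma_k(AX)$.
\end{corollary}

\begin{proof}
By continuity assume $\cP(X)>0$. The matrix $AX$ is similar to $Y=A^{1/2}XA^{1/2}$. By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, $e_i(Y)=t_ie_i(X)$ with $1\le t_i\le K/k$. Hence $\cP^-_{1,k|p}(Y)\ge\cP(X)$. The operator $\cP^-_{1,k|p}$ falls under case (A), with the integer exponent $q=nk/(p-1+k)=k$. For it $G=\sigma_k$, and we apply Proposition \ref{matrixA} to $Y$.
\end{proof}

\section{Viscosity solutions and the Harnack inequality}\label{Viscosity}

We call an upper semicontinuous function $u:\Omega\to[-\infty,\infty)$ \emph{admissible} if $\cP(D^2u)\ge0$ in the viscosity sense and $u\not\equiv-\infty$ on each component of $\Omega$.

The cone $\Gamma$ is an intersection of half-spaces $\{\Tr(AX)\ge0\}$ with $A>0$, one of which has $A=I$. So $u$ is admissible exactly when it is subharmonic for each of the corresponding constant coefficient operators. In particular, admissible functions are subharmonic, and they are preserved by sums, maxima and composition with Euclidean isometries. Their mollifications, always taken with a radial kernel, are admissible and decrease to $u$.

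We use the following \emph{comparison principle} \cite[Lemma 3.1 and Section 4]{GV}. Let $F$ satisfy (\ref{SC}), and let $D$ be an open subset of a ball of radius $\delta$ with $b\delta<\lambda p$. If a subsolution $u\in USC(\overline D)$ and a supersolution $v\in LSC(\overline D)$ of (\ref{eq}) satisfy $u\le v$ on $\partial D$, then $u\le v$ in $D$. For $F=\cP$ this applies to every bounded $D$.

Let $u$ be continuous and admissible in $\Omega$, and let $D\Subset\Omega$ be open and satisfy an exterior ball condition. The harmonic function in $D$ with boundary values $u$ is a supersolution of $\cP=0$. By Perron's method \cite[Theorem 4.1]{CIL} there is $u_D\in C(\Omega)$ such that
$$
\cP(D^2u_D)=0\ \text{ in }D,\qquad u_D=u\ \text{ in }\Omega\setminus D,\qquad u\le u_D\le\max_{\partial D}u\ \text{ in }D .
$$
A test function touching $u_D$ from above at a point of $\partial D$ also touches $u$. Hence $u_D$ is admissible in $\Omega$.

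\begin{proposition}\label{harnack}
Let $v\le0$ solve $\cP(D^2v)=0$ in a domain $\Omega$, and let $\Omega'\subset\Omega$ be compact. Then
$$\max_{\Omega'}|v|\le H\min_{\Omega'}|v|,$$
where $H$ depends only on the pair $(\Omega',\Omega)$ up to similarity. Bounded families of solutions are locally equicontinuous.
\end{proposition}

\begin{proof}
Suppose $\overline B_{(6+\sqrt n)r}(x)\subset\Omega$. For an orthonormal basis $\xi_1,\dots,\xi_n$ and $0<t\le r$, consider the cube $Q=\{y:|(y-x)\cdot\xi_i|<t\text{ for all }i\}$. Let $R_1,\dots,R_{2n}$ be the reflections in its faces. The function $V=\sum_jv\circ R_j$ is admissible in $Q$. On each face one summand equals $v$ and the others are nonpositive, so $V\le v$ on $\partial Q$. By comparison $V(x)\le v(x)$, that is,
$$
|v(x)|\le\sum_{i=1}^n\big(|v(x+2t\xi_i)|+|v(x-2t\xi_i)|\big).
$$
Average over all bases and over $t$. Since $|v|$ is superharmonic, for $|y-x|\le2r$ we obtain
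$$
|v(x)|\le\frac{2n}{|B_{2r}|}\int_{B_{2r}(x)}|v|\le\frac{2n}{|B_{2r}|}\int_{B_{4r}(y)}|v|\le2^{n+1}n\,|v(y)| .
$$
A chain of balls gives the first assertion.

For an arbitrary solution $v$ put $\omega(r)=\sup_{B_r(x)}v-v(x)$. The Harnack inequality for $v-\sup_{B_r(x)}v$ on $\overline B_{r/2}(x)$ gives $\omega(r)\le H(\omega(r)-\omega(r/2))$. So $\omega(r/2)\le(1-1/H)\omega(r)$, and iteration yields an interior H\"older estimate.
\end{proof}

\noindent Equicontinuity also follows from the recent Lipschitz estimate of Caneti and Ferrari \cite{CF}.

\section{Integral a priori bounds}\label{Integral}

The next lemma is a form of the integrated Morse inequalities; compare \cite{Gu} and \cite[Section 3]{CTW}.

\begin{lemma}\label{morse}
Let $\psi\in C^\infty(\R^n)$ equal $a|x|^2+{\rm const}$ outside a ball, with $a>0$. For $1\le m\le n$,
$$
(-1)^m\int_{\{e_m(D^2\psi)<0\}}\det D^2\psi\,dx\ge0 .
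$$
\end{lemma}

\begin{proof}
By Sard's theorem, for almost every $y$ the function $\psi(x)-y\cdot x$ is a Morse function. It has finitely many critical points, say $n_j(y)$ of index $j$, and its high sublevel sets are balls. The Morse relations \cite[\S5]{Mi} give
$$
\sum_{j<m}(-1)^{m-1-j}n_j\ge(-1)^{m-1},\qquad \sum_{j=0}^n(-1)^jn_j=1 .
$$
Hence $\sum_{j\ge m}(-1)^{j-m}n_j(y)\ge0$. Integrate in $y$ and apply the area formula to the map $D\psi$.
\end{proof}

\begin{proposition}\label{global}
Let $w\in C^\infty(\R^n)$ satisfy $\cP(D^2w)>0$, and let $w=|x|^2/2+{\rm const}$ outside a compact subset of $B_3$. Then
$$
\int_{B_3}|Dw|^{\kappa-k}\,\cP(D^2w)^k\,dx\le C .
$$
\end{proposition}

\begin{proof}
Put $X=D^2w$. We use the classical fact that $\int_{B_3}\sigma_j(DV)$ depends only on the values of the $C^1$ vector field $V$ near $\partial B_3$.

\emph{Case} (A). By this fact $\int_{B_3}G(X,1)=|B_3|\,G(I,1)$. In view of Proposition \ref{matrixA}, it suffices to show that
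\begin{equation}\label{qc}
\int_{B_3}\big(G(X,\tau(X))-G(X,1)\big)\,dx\le0 .
\end{equation}
Differentiating (\ref{G}) we find
$$
\partial_tG(X,t)=\frac{\sin\pi q}\pi\sum_{j=0}^n(-1)^jt^{q-j-1}\sigma_j(X)
=\frac{|\sin\pi q|}\pi\,t^{q-n-1}(-1)^\ell\det(tI-X).
$$
The function $\tau(X)$ lies between two positive constants and equals $1$ outside $B_3$. By Fubini's theorem, the left-hand side of (\ref{qc}) is $|\sin\pi q|/\pi$ times
$$
\int_1^\infty t^{q-n-1}J_+(t)\,dt-\int_0^1t^{q-n-1}J_-(t)\,dt,
$$
where $J_+(t)$ and $J_-(t)$ are the integrals of $(-1)^\ell\det(tI-X)$ over $\{\tau(X)>t\}$ and $\{\tau(X)<t\}$, respectively.

For $t>1$ apply Lemma \ref{morse} to $\psi=t|x|^2/2-w$ with $m=\ell+1$. Since $e_{\ell+1}(tI-X)=t-\tau(X)$, it gives $J_+(t)\le0$. For $t<1$ apply it to $\psi=w-t|x|^2/2$ with $m=n-\ell$. Since $e_{n-\ell}(X-tI)=\tau(X)-t$, it gives $J_-(t)\ge0$. This proves (\ref{qc}).

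\emph{Case} (B). As in \cite{TW}, consider the $C^1$ field $V=|Dw|^{\beta-1}Dw$, here with $\beta=K/k>1$. Where $Dw=0$ we have $DV=0$. Elsewhere
$$
DV=|Dw|^{\beta-1}AX,\qquad A=I+(\beta-1)\frac{Dw\otimes Dw}{|Dw|^2}.
$$
By Corollary \ref{matrixB}, $|Dw|^{K-k}\cP(X)^k\le C\sigma_k(DV)$. The integral of $\sigma_k(DV)$ over $B_3$ does not depend on $w$, because $V=|x|^{\beta-1}x$ near $\partial B_3$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thint}}. If $N(u)=0$, then $u\equiv0$ in $B_3$ by the strong maximum principle for subharmonic functions. Otherwise let $\tilde u=u_D$ with $D=B_3\setminus\overline B_1$. This function is subharmonic and nonpositive, so $\min_{\partial B_2}|\tilde u|\le N(u)$. By Proposition \ref{harnack}, $|\tilde u|\le C_1N(u)$ on $\{3/2\le|x|\le5/2\}$, with $C_1=C_1(n)$. By homogeneity we may assume $C_1N(u)=1/2$. Define
$$
w=\begin{cases}
\tilde u&\text{if }|x|\le3/2,\\
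\max\{\tilde u,(|x|^2-4)/2\}&\text{if }3/2\le|x|\le5/2,\\
(|x|^2-4)/2&\text{if }|x|\ge5/2 .
\end{cases}
$$
The definitions agree near the two spheres, so $w$ is admissible in $\R^n$. Let $w^\eps$ be its mollification. For small $\eps$, Proposition \ref{global} applies to $(1-\eps)w^\eps+\eps|x|^2/2$. These functions converge to $u$ in $C^2_{\rm loc}(B_1)$, and Fatou's lemma completes the proof.\hfill$\Box$

\section{Pointwise a priori bounds}\label{Pointwise}

Let $H$ be the Harnack constant of the pair $(\overline B_{1/2},B_1)$, and fix an integer $L\ge H+1$. In the next two lemmas $u\le0$ is continuous and admissible near $\overline B_3$. For a ball $B=B_r(x)\subset B_1$ we measure the failure of $u$ to be a solution by
$$
\theta(B)=\min\big\{u_B(y)-u(y):|y-x|\le2^{-L}r\big\}\ge0,\qquad m(B)=\theta(B)^\kappa r^{d^*}.
$$

\begin{lemma}\label{packing}
Every finite family of disjoint open balls $B^i\subset B_1$ satisfies
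$$\sum_im(B^i)\le CN(u)^\kappa .$$
\end{lemma}

\begin{proof}
Write $B^i=B_{r_i}(x_i)$ and $\theta_i=\theta(B^i)$. For $s\in\{\frac12,1\}$ put
$$
w_s=\max\Big\{u,\ u_{B^i}+s\theta_i\Big(\frac{|x-x_i|^2}{r_i^2}-1\Big)\Big\}\quad\text{in }B^i,
$$
and $w_s=u$ elsewhere. Then $w_s$ is continuous and $u\le w_s\le0$. It is admissible, for the same reason as $u_D$. By the definition of $\theta_i$, the maximum equals its second argument where $|x-x_i|\le2^{-L}r_i$. So for small $\eps$ the mollifications satisfy
$$
\cP(D^2w_s^\eps)\ge\frac{\theta_i}{r_i^2},\qquad Dw_1^\eps-Dw_{1/2}^\eps=\frac{\theta_i}{r_i^2}(x-x_i)
\qquad\text{for }|x-x_i|\le2^{-L-1}r_i .
$$
At each of these points, one of the two gradients has length at least $\theta_i|x-x_i|/(2r_i^2)$. Hence
$$
\theta_i^\kappa r_i^{n-k-\kappa}\le C\sum_s\int_{B^i}|Dw_s^\eps|^{\kappa-k}\,\cP(D^2w_s^\eps)^k\,dx .
$$
By (\ref{codim}) the left-hand side is $m(B^i)$. Sum over $i$ and apply Theorem \ref{thint} to both functions $w_s^\eps$, noting that $N(w_s^\eps)\le N(u)$.
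\end{proof}

\begin{lemma}\label{measure}
There is a measure $\mu$ on $[-2,2]^n$ of mass at most $CN(u)^\kappa$ such that
$$m(B_r(x))\le\mu\big(\overline B_{12\sqrt n\,r}(x)\big)\qquad\text{whenever }B_r(x)\subset B_1,\ r\le1/6 .$$
\end{lemma}

\begin{proof}
Fix $z\in\{0,\frac13\}^n$ and consider the cubes $z+2^{-j}(\zeta+[0,1)^n)$ with $j\ge0$ and $\zeta\in\mathbb Z^n$. For such a cube $Q$, let $m^*(Q)$ be the supremum of $\sum m(B^i)$ over finite disjoint families of open balls in $Q\cap B_1$. Then $m^*(Q)$ is at least the sum of $m^*$ over the children of $Q$. By Lemma \ref{packing}, the sum of $m^*$ over the unit cubes is at most $CN(u)^\kappa$.

Give each unit cube $Q$ the mass $m^*(Q)$. Inductively, divide the mass of each cube among its children so that each child $Q'$ receives at least $m^*(Q')$. Spread the masses of level $j$ uniformly on their cubes and take a weak limit as $j\to\infty$. The limit $\mu_z$ satisfies $\mu_z(\overline Q)\ge m^*(Q)$ for all $Q$. Set $\mu=\sum_z\mu_z$.

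Given $B_r(x)$, choose $j\ge0$ with $6r\le2^{-j}<12r$. The lattices $2^{-j}\mathbb Z$ and $\frac13+2^{-j}\mathbb Z$ are at distance $2^{-j}/3$, so an open interval of length $2r$ misses one of them. Thus $B_r(x)$ lies in a cube $Q$ of level $j$ for some $z$. Then $m(B_r(x))\le\mu(\overline Q)$ and $\overline Q\subset\overline B_{12\sqrt n\,r}(x)$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thwolff}}. First let $u$ be as in the two lemmas. Fix $x\in B_{1/2}$ and put
$$
t_j=2^{-j-2},\qquad B^j=B_{t_j/(12\sqrt n)}(x),\qquad M_j=\max_{\overline{B^j}}u,\qquad v_j=u_{B^j}.
$$
Let $y\in\overline{B^{j+L}}$ be a point where $\theta(B^j)$ is attained, so that $v_j(y)\le M_{j+L}+\theta(B^j)$. The Harnack inequality for $v_j-M_j$, together with $v_j\ge u$, gives $M_j-v_j(y)\le H(M_j-M_{j+1})$. Therefore
$$
M_j-M_{j+L}\le H(M_j-M_{j+1})+\theta(B^j).
$$
Sum over $0\le j<J$. Since the $M_j$ are nonpositive and nonincreasing,
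$$
L(M_L-M_J)\le\sum_{i=0}^{L-1}(M_i-M_{J+i})\le-HM_J+\sum_{j<J}\theta(B^j).
$$
As $L\ge H+1$, this yields $|M_J|\le L|M_L|+\sum_{j<J}\theta(B^j)$.

For $z\in B_1$ we have $\int_{B_1}|u|\le\int_{B_2(z)}|u|\le|B_2|\,|u(z)|$, because $u$ is subharmonic. Hence $|M_L|\le C\int_{B_1}|u|\le CN(u)$. With the measure of Lemma \ref{measure} we conclude that
\begin{equation}\label{truncated}
|M_J|\le CN(u)+C\sum_{j<J}\Big(\frac{\mu(\overline B_{t_j}(x))}{t_j^{d^*}}\Big)^{1/\kappa}.
\end{equation}

For general $u$, apply (\ref{truncated}) to the mollifications $u^\eps$, which satisfy $N(u^\eps)\le N(u)$. Their measures do not depend on $x$, and along a sequence $\eps\to0$ they converge weakly to a measure $\mu$ of mass at most $CN(u)^\kappa$. The maxima of $u^\eps$ on a closed ball decrease to that of $u$, and the mass of a closed ball is upper semicontinuous under weak convergence. So (\ref{truncated}) holds for $u$ and $\mu$. The sum in it is at most $CW_\kappa^\mu(x)$, and $M_J\to u(x)$ as $J\to\infty$.\hfill$\Box$

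\section{Removable singularities}\label{Removable}

We need two facts of nonlinear potential theory \cite{AH}. The first is the weak type inequality \cite[Proposition 6.3.12]{AH}
\begin{equation}\label{weak}
\cC_\kappa\big(\{W_\kappa^\mu>t\}\big)\le Ct^{-\kappa}\mu(\R^n).
\end{equation}
The second is a consequence of Wolff's inequality \cite[Section 4.5]{AH}: if a compact set $E$ carries a probability measure $\nu$ with $W_\gamma^\nu$ bounded on $E$, then $\cC_\gamma(E)>0$. By Frostman's lemma, $\cC_\gamma(E)=0$ therefore implies $\dim_{\mathcal H}E\le d^*$.

\medskip
\noindent\emph{Proof of Theorem \ref{main} $(i)$}. Changing the sign of the solutions, we see that $E$ is removable for $\cP(D^2u)=0$. After a dilation we may assume $E\subset B_{1/2}$. The function $u_0=\max\{-1,|x|^2-16\}$ is convex. The open sets
$$D_j=\{x\in B_4:{\rm dist}(x,E)>1/j\},\qquad j\ge1,$$
satisfy an exterior ball condition. The functions $u_j=(u_0)_{D_j}$ are admissible, equal $-1$ on $E$, and satisfy $u_0\le u_j\le0$ in $B_4$.

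By Proposition \ref{harnack}, a subsequence converges locally uniformly in $B_4\setminus E$ to a bounded solution with zero boundary values on $\partial B_4$. This solution extends across $E$, so it vanishes by comparison. Thus, along the subsequence,
\begin{equation}\label{tozero}
u_j\to0\quad\text{in }B_4\setminus E,
\end{equation}
and in particular $N(u_j)\to0$. Let $\mu_j$ be the measures given by Theorem \ref{thwolff}. For large $j$ we have $W_\kappa^{\mu_j}>1/(2C)$ on $E$, while $\mu_j(\R^n)\to0$. By (\ref{weak}), $\cC_\kappa(E)=0$.\hfill$\Box$

\medskip
We now construct large removable sets. Fix $b\ge0$. For $w\in C^{1,1}_{\rm loc}$ and a function $g$ we write
$$
\cL w\ge g\qquad\text{if}\qquad D^2w-(b|Dw|+g)I\in\Gamma\quad\text{a.e.}
$$
Such inequalities can be added and multiplied by positive constants, and they remain true when $g$ is decreased. We split $x=(x',x'')\in\R^{p-1}\times\R^{n-p+1}$.

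\begin{lemma}\label{blocks}
There is $c_1>0$, independent of $b$, with the following properties.

\noindent$(a)$ If $0<\rho\le R/4$ and $bR\le1/2$, there is $w\le0$ in $C^{1,1}(\R^n)$, supported in $\overline B_R$, such that
$$
\cL w\ge-\one_{B_R}+e^{-(\alpha+3)bR}(R/\rho)^{\alpha+2}\,\one_{B_\rho},\qquad
w\le-c_1\rho^2(R/\rho)^{\alpha+2}\ \text{ on }\overline B_\rho .
$$
$(b)$ If $0<h\le\rho$ and $b\rho\le1$, there is a smooth $w\le0$, supported in $\overline B_\rho$, such that
$$
\cL w\ge-\one_{B_\rho}+c_1(\rho/h)\,\one_{\{|x|<\rho/2,\ |x''|<h\}} .
$$
\end{lemma}

\begin{proof}
$(a)$ Put
$$a(r)=\Big(\frac{Re^{-bR}}{re^{-br}}\Big)^{\alpha+2}\quad\text{for }\rho\le r\le R,$$
and extend $a$ by $a(\rho)$ for $r\le\rho$ and by $1$ for $r\ge R$. Then $a\ge1$. Let $w$ be the radial function with $w'(r)=r(a(r)-1)$ and $w(R)=0$, so that $|Dw|\le ra$.

For $\rho<r<R$, the matrix $D^2w+(1-bra)I$ has the eigenvalue $(1-br)a$ with multiplicity $n-1$, and the simple eigenvalue $-(\alpha+1)(1-br)a$. It belongs to $\Gamma$, because $K(\alpha+1)=p-1$. For $r<\rho$ the same matrix equals $(1-br)a(\rho)I$, and $1-br\ge1-bR/4\ge e^{-bR}$. This gives the first inequality.

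For $\rho\le r\le2\rho$ we have $a(r)\ge\big(e^{-1/2}R/(2\rho)\big)^{\alpha+2}\ge4/e>1$. Integrating $w'$ over this interval gives the second inequality.

$(b)$ By scaling assume $\rho=1$ and $b\le1$. Let $\psi=(h^2+|x''|^2)^{1/2}$, and let $\chi\ge0$ be a smooth function supported in $B_1$ and equal to $1$ on $B_{1/2}$. Put $w=\eps\chi(\psi-2)\le0$. Since $|D\psi|\le1$, for a small fixed $\eps$ we have
$$D^2w-b|Dw|I\ge\eps\chi D^2\psi-\one_{B_1}I .$$
The function $\psi$ is convex. Where $|x''|<h$ it satisfies $D^2\psi\ge\Pi/(3h)$, with $\Pi$ the projection onto the $x''$ variables. It remains to observe that $\Pi-(1+K(p-1))^{-1}I\in\Gamma$.
\end{proof}

Our examples are Cantor sets of the following kind. Generation $0$ consists of one \emph{core}, $\overline B_1$, with weight $1$. Generation $j\ge1$ consists of finitely many disjoint open balls $B_R(z)$, called \emph{cells}. Each cell lies in a core of generation $j-1$, and each such core contains a cell. Each cell has its own core $\overline B_\rho(z)$ with $\rho\le R/4$, which carries a weight $A>0$.

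Let $E_j$ be the union of the cores of generation $j$, and let $g_j$ be the function equal to the weight on each of them and to zero elsewhere. Set $E=\bigcap_jE_j$. Cells of generation $j$ have radius at most $4^{1-j}$, and their boundaries miss $E$. In particular $E$ is nowhere dense.

The next lemma adapts the removability argument of \cite{HL} and \cite[Section 6]{GV}.

\begin{lemma}\label{criterion}
Suppose that for every $b\ge0$ and all $j$ larger than some $j_0(b)$ there is $w_j\le0$ in $C^{1,1}(\R^n)$, supported in $E_{j-1}$, such that
\begin{equation}\label{step}
\cL w_j\ge-g_{j-1}+\eta_jg_j,\qquad w_j\le-\frac{c_1}{j+1}\ \text{ on }E_j,
\end{equation}
where $\eta_j=\exp(-(\alpha+3)b\,4^{1-j})$. Then $E$ is removable for every equation $(\ref{eq})$ satisfying $(\ref{SC})$.
\end{lemma}

\begin{proof}
Take $b$ from (\ref{SC}) and set
$$\phi=\sum_{j>j_0}\Big(\prod_{j_0<i<j}\eta_i\Big)w_j\le0 .$$
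The products are bounded away from zero. So $\phi$ is upper semicontinuous and equals $-\infty$ on $E$. Outside $E$ the sum is locally finite, and (\ref{step}) telescopes to $\cL\phi\ge-g_{j_0}$. By superadditivity there is a constant $C_0$ with
$$
\cP(D^2\phi)-b|D\phi|\ge-C_0\qquad\text{a.e. in }\R^n\setminus E .
$$
By concavity, the local mollifications of $\phi$ outside $E$ satisfy the same inequality.

Let $u$ be a bounded solution of (\ref{eq}) in $\Omega\setminus E$, and let $U$ and $V$ be its upper and lower semicontinuous extensions to $\Omega$. Applying (\ref{SC}) with the mollifications of $\phi$ and passing to the limit, we see that $u+\eps\phi$ is a subsolution of $F=f-\eps C_0$ in $\Omega\setminus E$. Extended by $-\infty$ on $E$, it is a subsolution in $\Omega$.

The upper regularization of $\sup_{0<\eps<\eps_0}(u+\eps\phi)$ is $U$. By \cite[Lemma 4.2]{CIL}, $U$ is a subsolution of $F=f-\eps_0C_0$ for every $\eps_0>0$, and hence of (\ref{eq}). In the same way, using $u-\eps\phi$, we find that $V$ is a supersolution.

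Each point of $E\cap\Omega$ lies in arbitrarily small cells, and $U=V$ on their boundaries. The comparison principle gives $U\le V$ in these cells. So $U=V$ is a continuous solution in $\Omega$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main} $(ii)$ and $(iii)$}. By part $(i)$, only lower bounds for the dimension are needed.

If $\alpha=0$, then $d^*=0$. Take in generation $j$ the single cell $B_{4^{1-j}}$, with core radius $4^{-j}$ and weight $16^j$. Then $16^{j-1}$ times the function of Lemma \ref{blocks} $(a)$ satisfies (\ref{step}), so $E=\{0\}$ is removable. From now on $\alpha>0$.

\medskip
\emph{Case} (A). Here $\kappa=q$ and $d^*=n-2q$. We pack balls and use a radial profile in each, as Astala \cite{As} did for quasiconformal maps.

Consider a core of generation $j-1$ with radius $\rho$ and weight $A$. By Vitali's theorem we can choose in it finitely many disjoint cells, as small as we wish, which fill at least the fraction $1-2^{-j}$ of its volume. For a cell of radius $R'$, define the core radius $\rho'$ and the weight $A'$ by
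$$
A'=A(R'/\rho')^{\alpha+2},\qquad A'\rho'^2=\frac1{j+1}.
$$
Then $(\rho'/R')^\alpha=(j+1)AR'^2$, so $\rho'\le R'/4$ if the cells are small enough. Let $w_j$ be, in each cell, $A$ times the translated function of Lemma \ref{blocks} $(a)$. It satisfies (\ref{step}), so $E$ is removable.

Let $\nu$ be the probability measure on $E$ which divides the mass of each core among its cells in proportion to volume. Since $q(\alpha+2)=n$, we have
$$A'^q\rho'^n=A^qR'^n=A^q\rho^n\,(R'/\rho)^n .$$
As $\prod_{j\ge1}(1-2^{-j})>0$, it follows that every core has mass at most $CA^q\rho^n$, where $\rho$ and $A$ are its radius and weight.

Fix $x\in E$, and let $R_j,\rho_j,A_j$ be the data of the cell of generation $j$ containing $x$, with $\rho_0=A_0=1$. If $\rho_j\le r\le R_j/2$, then $B_r(x)$ lies in this cell, so
\begin{equation}\label{nu1}
r^{-d^*}\nu(B_r(x))\le Cr^{-d^*}A_j^q\rho_j^n\le Cj^{-q}(\rho_j/r)^{d^*}.
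\end{equation}
Now let $R_j/2\le r\le\rho_{j-1}$. Then $B_r(x)$ meets only one core of generation $j-1$. If it meets a core of generation $j$ whose cell has radius $R'$ and does not contain $x$, then $r\ge3R'/4$. So all cells of generation $j$ whose cores meet $B_r(x)$ have radius at most $2r$, and they lie in $B_{4r}(x)$. Their masses are at most $CA_{j-1}^qR'^n$. Summing,
\begin{equation}\label{nu2}
r^{-d^*}\nu(B_r(x))\le CA_{j-1}^qr^{2q}=Cj^{-q}(r/\rho_{j-1})^{2q}.
\end{equation}
These ranges of $r$ cover $(0,1]$. Hence $\nu(B_r(x))\le Cr^{d^*}$, and $\dim_{\mathcal H}E\ge d^*$ by the mass distribution principle. Moreover, by (\ref{nu1}) and (\ref{nu2}), $W_\gamma^\nu$ is bounded on $E$ by a multiple of $\sum_jj^{-q/\gamma}$. So $\cC_\gamma(E)>0$ for $\gamma<q$, which proves $(iii)$.

\medskip
\emph{Case} (B). Here $d^*=K\alpha$. All cells will be centred on the plane $\{x''=0\}$. Those of generation $j$ have a common radius $R_j$, core radius $\rho_j$ and weight $\rho_j^{-2}$. Put $M_j=M+j$, where $M$ is a large integer, and define
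$$
\rho_0=1,\qquad R_j=\frac{\rho_{j-1}}{6\sqrt n\,M_j},\qquad
\Big(\frac{R_j}{\rho_j}\Big)^\alpha=\frac{\rho_{j-1}}{c_1R_j}=\frac{6\sqrt n\,M_j}{c_1}.
$$
For large $M$ we have $\rho_j\le R_j/4$. In a core of generation $j-1$ with centre $z$, take the $M_j^{p-1}$ cells centred at
$$z+3R_j(\zeta,0),\qquad \zeta\in\{0,\dots,M_j-1\}^{p-1}.$$
They are disjoint and lie in $\{|x-z|<\rho_{j-1}/2,\ |x''|<R_j\}$.

Let $w_j$ be the sum of the following translated functions:
\begin{itemize}
\item in each core of generation $j-1$, $\rho_{j-1}^{-2}$ times the function of Lemma \ref{blocks} $(b)$ with $\rho=\rho_{j-1}$ and $h=R_j$;
\item in each cell of generation $j$, $c_1/(\rho_{j-1}R_j)$ times the function of Lemma \ref{blocks} $(a)$ with $R=R_j$ and $\rho=\rho_j$.
\end{itemize}
On the cells, the positive term in $(b)$ cancels the negative term in $(a)$. Also
$$\frac{c_1}{\rho_{j-1}R_j}\Big(\frac{R_j}{\rho_j}\Big)^{\alpha+2}=\rho_j^{-2}.$$
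So (\ref{step}) holds and $E$ is removable.

Generation $j$ has $N_j=\prod_{i=1}^jM_i^{p-1}$ cores, and $\rho_{j-1}/\rho_j$ is a constant multiple of $M_j^{1+1/\alpha}$. Therefore
$$
\lim_{j\to\infty}\frac{\log N_j}{\log(1/\rho_{j+1})}=\frac{p-1}{1+1/\alpha}=K\alpha .
$$
Let $\nu$ give mass $1/N_j$ to each core of generation $j$. For $x\in E$ and $\rho_{j+1}<r\le\rho_j$, the ball $B_r(x)$ meets only one such core, so $\nu(B_r(x))\le1/N_j$. The mass distribution principle gives $\dim_{\mathcal H}E\ge K\alpha$.\hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{cor}}. Here $\alpha^*=p-2$ and $d^*=n-2n/p$. Removable sets have dimension at most $d^*$ by Theorem \ref{main}. The set $E$ constructed above has compact subsets $E'$ of every dimension $d\le d^*$, see \cite[Chapter 8]{Ma}. These are removable. Indeed, a bounded solution in $\Omega\setminus E'$ can be restricted to $\Omega\setminus E$ and then extended to $\Omega$. The extension agrees with it because $E$ is nowhere dense.

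Sets of dimension less than $p-2$ have zero Riesz $(p-2)$-capacity, so they are removable by \cite[Theorem 1.2]{GV}. Finally let $d\ge p-2$. In a $p$-plane $W$ through the origin, choose a compact set $E_0\subset B_{1/2}$ of dimension $p-2$ which is not polar for the Laplacian of $W$. Cantor sets of this kind are classical \cite[Section 5.3]{AH}. Let $E$ be the union of $E_0$ and a compact subset of $B_{1/2}$ of dimension $d$.

If $E$ were removable, the functions $u_j$ in (\ref{tozero}) would tend to zero outside $E$. Their restrictions to $W\cap B_4$ are subharmonic, as one sees by mollifying, because the trace of $X$ on $W$ is at least $e_1(X)+\dots+e_p(X)$. They are nonpositive and equal $-1$ on $E_0$. This is impossible, since $E_0$ is not polar in $W$.\hfill$\Box$

\end{document}
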